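\documentclass[11pt,reqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\def\R{{\mathbb R}}\def\E{{\mathbb E}}\def\P{{\mathbb P}}
\def\G{{\mathcal G}}\def\T{{\mathcal T}}\def\eps{\varepsilon}
\def\wt{\widetilde}\def\wh{\widehat}
\allowdisplaybreaks

\begin{document}
\title{Many-body fractional Laplacian with supercritical pair killings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider $N$ independent isotropic $\alpha$-stable particles in $\R^d$, killed by pair potentials such as $b|x_i-x_j|^{-\beta}$ with $\beta>\alpha$. We prove two-sided heat kernel estimates for every $N$, uniformly up to all multiple collisions. They hold on bounded time intervals for all $d$ and $\alpha$, and for all times when $d>\alpha$. For small times, the kernel is comparable to an explicit integral over itineraries with at most three jumps per particle. The decay at collisions is given by a product over the edges of the minimal spanning tree of the configuration. We also determine the cost of permuting the particles, and find that approximate factorization fails even far from the collision set.
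\end{abstract}

\section{Introduction}

Let $Y=(Y^1,\dots,Y^N)$ consist of independent isotropic $\alpha$-stable processes in $\R^d$, $\alpha\in(0,2)$. Its generator is $L=-\sum_{i}(-\Delta_{x_i})^{\alpha/2}$, and its transition density satisfies
\begin{equation}\label{e:free}
Q(t,x,y)\asymp\prod_{i=1}^N\wt q(t,y_i-x_i),\qquad
\wt q(t,\zeta):=t^{-d/\alpha}\Big(1\wedge\frac{t^{1/\alpha}}{|\zeta|}\Big)^{d+\alpha}.
\end{equation}
Here $\asymp$ means that the ratio of the two sides lies between two positive constants. We allow a fixed centre $x_0=0$. Thus the index set $I$ is either $\{0,1,\dots,N\}$ with $N\ge1$, or $\{1,\dots,N\}$ with $N\ge2$. The object of this paper is the density $p(t,x,y)$ of the Feynman-Kac semigroup
\[
P_t\phi(x)=\E_x\Big[e^{-\int_0^tV(Y_s)ds}\phi(Y_t)\Big],\qquad
V(x)=\sum_{i,j\in I,\ i<j}\kappa_{ij}(x_i-x_j),
\]
where each $\kappa_{ij}\ge0$ is more singular at the origin than $|\zeta|^{-\alpha}$.

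One particle in the potential $b|x|^{-\beta}$ is well understood. The Kato class range is covered by \cite{Song}, and the critical case $\beta=\alpha$ by \cite{BGJP,CKSV,JW}. Cho and Song \cite{CS} treated the supercritical case $\beta>\alpha$. They showed that the kernel vanishes like $|x|^\beta$, and that its small time estimate has two competing terms. The Brownian counterpart was obtained in \cite{CKS}, and confining potentials were treated in \cite{CKW}.

Singular repulsive potentials arise above all as interactions between particles. For the Laplacian, the behaviour of many-body solutions at collisions has been studied for Coulomb potentials \cite{FHHS} and for inverse square potentials \cite{FFT}; see \cite{BKM} for recent heat kernel bounds for strongly attracting diffusions. The usual first approximation is a Jastrow factor, that is, a product of two-body profiles over all pairs. We know of no earlier two-sided estimates for several stable particles with supercritical interactions.

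The one-particle proofs do not extend to this setting. Only one particle jumps at a time, so the L\'evy measure of $Y$ is singular, and in general no single jump takes the system away from a multiple collision. For $d=1$, $Y$ is the rectilinear stable process, for which the Harnack inequality fails \cite{BC}. Chen, Hu and Zhao \cite{CHZ} proved Dirichlet heat kernel estimates for that process in $C^{1,1}$ sets, assuming that interior points can be joined by changing each coordinate once. They also gave an example in which one more jump is needed and costs a factor $t$. In our problem the singular set has strata of many dimensions, and jumps have to be followed in all orders and at all scales.

To state the result, put
\[
\delta(x):=\min_{i,j\in I,\ i\ne j}|x_i-x_j|,\qquad \Omega:=\{x\in(\R^d)^N:\delta(x)>0\}.
\]
Let $\T(x)$ be a Euclidean minimal spanning tree of the points $(x_i)_{i\in I}$, and write $|e|$ for the length of an edge $e$. For the moment let $\psi(r)=r^\beta$, and set
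\begin{equation}\label{e:Phi}
\Phi(x):=\prod_{e\in\T(x)}\big(1\wedge\psi(|e|)\big),\qquad h_t(x):=1\wedge\frac{\psi(\delta(x))}t .
\end{equation}
We write $x+\zeta e_i$ for the configuration obtained from $x$ by moving particle $i$ by $\zeta\in\R^d$.

A word $w=(i_1,\dots,i_n)$ in the letters $1,\dots,N$ is \emph{complete} if every letter occurs in it. It is \emph{short} if every letter occurs once, twice or three times. An \emph{itinerary} of type $w$ is a sequence $z=(z^0,\dots,z^n)$ with $z^k=z^{k-1}+\zeta_ke_{i_k}$. If $w$ is complete, an itinerary from $z^0=x$ to $z^n=y$ is determined by the $n-N$ intermediate positions of the particles. Let $\mu_w=\mu_w^{t,x,y}$ be the measure with density $\prod_k\wt q(t,\zeta_k)$ with respect to Lebesgue measure on these positions; it is a point mass if $n=N$. For $\lambda>0$, define
\begin{equation}\label{e:F}
F_\lambda(t,x,y):=\sum_{w\text{ short}}\int\exp\Big(-\frac{\lambda}{\max_kh_t(z^k)}\Big)\prod_{k=0}^{n}h_t(z^k)\;\mu_w(dz).
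\end{equation}

\begin{thm}\label{t:main}
Let $\kappa_{ij}(\zeta)=b_{ij}|\zeta|^{-\beta}$ with $\beta>\alpha$ and $b_{ij}>0$, and let $T\ge1$. The following estimates hold uniformly in $x,y\in\Omega$.

\smallskip\noindent
(i) {\rm\bf (Small time estimates)} There are $C,\lambda_1,\lambda_2>0$ such that
\[
C^{-1}F_{\lambda_2}(t,x,y)\le p(t,x,y)\le CF_{\lambda_1}(t,x,y),\qquad 0<t\le T.
\]
(ii) {\rm\bf (Large time estimates)} For $1\le t\le T$, and for all $t\ge1$ if $d>\alpha$,
\[
p(t,x,y)\asymp\Phi(x)\Phi(y)Q(t,x,y).
\]
(iii) {\rm\bf (Survival probability estimates)} For $0<t\le T$,
\[
P_t1(x)\asymp\prod_{e\in\T(x)}\Big(1\wedge\frac{|e|^\beta}t\Big)\Big(t^{1-\alpha/\beta}+e^{-\lambda t/|e|^\beta}\Big),
\]
with different constants $\lambda>0$ in the upper and the lower bound.

\smallskip\noindent
(iv) {\rm\bf (Exchange estimates)} Let $\sigma$ be a permutation of $\{1,\dots,N\}$ with $c(\sigma)$ cycles of length at least two, and let $x_\sigma=(x_{\sigma(1)},\dots,x_{\sigma(N)})$. If $0<t\le T\wedge\delta(x)^\beta$, then
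\[
p(t,x,x_\sigma)\asymp t^{(1-\alpha/\beta)c(\sigma)}\,Q(t,x,x_\sigma).
\]
\end{thm}

\begin{cor}\label{c:eigen}
Let $U$ be a bounded real function on $(\R^d)^N$, and let $u$ be an $L^2$ eigenfunction of the Feynman-Kac realization of $-L+V+U$. Then $|u|\le C\Phi$ a.e. If $u\ge0$, then $u\asymp\Phi$ a.e.\ on every bounded set.
\end{cor}

\begin{remark}
(a) When $k$ particles are at mutual distances of order $r$, a ground state vanishes like $r^{\beta(k-1)}$. A Jastrow factor would give $r^{\beta k(k-1)/2}$. Similarly, (iii) expresses the $N$-body survival probability as a product of two-body survival probabilities along the tree, up to the value of $\lambda$.

(b) In the situation of (iv), the survival probabilities at both endpoints are comparable to $1$. So the approximate factorization $p(t,x,y)\asymp P_t1(x)P_t1(y)Q(t,x,y)$, familiar from \cite{BGR,CKSV}, fails as $t\to0$ at fixed points $x,y\in\Omega$. This cannot happen for one particle.

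(c) For $N=1$, the one-jump term of \eqref{e:F} is the first term in the small time estimate of \cite[Theorem 1.1]{CS}. Their second term comes from two jumps. Two-jump terms also appear for jump kernels that degenerate at a boundary \cite{CKSV2}.

(d) We do not claim that the number three in \eqref{e:F} is optimal. We do not treat $t\to\infty$ in the recurrent case $d=1\le\alpha$.
\end{remark}

The proof starts from the classical splitting of a L\'evy process into small and large jumps. This bounds $p$ by a series $\G$ over itineraries of any length, which ignores distances below $t^{1/\alpha}$. We recover those distances by showing that $\G$, multiplied by a spanning tree product, is comparable to a supersolution. The main step is combinatorial: any itinerary can be replaced by a short one, at a controlled cost, in which the initial and final clusters are taken apart in the best order. For such itineraries the lower bound can be proved directly. We use no Harnack inequality, no Dirichlet heat kernel estimate, and none of the results of \cite{CS}.

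All proofs are given for the class of potentials introduced in \cite{CS}. Fix $\beta_2\ge\beta_1>\alpha$ and $\Lambda\ge1$. From now on, $\psi$ in \eqref{e:Phi} is any continuous strictly increasing function on $[0,\infty)$ with $\psi(0)=0$, $\psi(1)=1$ and
\begin{equation}\label{e:psi}
\Lambda^{-1}(R/r)^{\beta_1}\le\psi(R)/\psi(r)\le\Lambda(R/r)^{\beta_2},\qquad 0<r\le R.
\end{equation}

\begin{defn}
A Borel function $\kappa:\R^d\to[0,\infty]$ belongs to $\mathcal K^0$ if
\[
\Lambda^{-1}/\psi(|\zeta|)\le\kappa(\zeta)\le\Lambda/\psi(|\zeta|)\ \text{ for }|\zeta|\le1,\qquad \kappa(\zeta)\le\Lambda\ \text{ for }|\zeta|>1.
\]
It belongs to $\mathcal K$ if, in addition, $\kappa(\zeta)\le\Lambda/\psi(|\zeta|)$ for $|\zeta|>1$.
\end{defn}

We always assume that every $\kappa_{ij}$ belongs to $\mathcal K^0$. Section \ref{s:2} contains preliminaries, and Section \ref{s:3} the reduction to short itineraries. Small and large times are treated in Sections \ref{s:4} and \ref{s:5}. Section \ref{s:6} gives the survival and exchange estimates. Theorem \ref{t:main} is a special case of Theorems \ref{t:small}, \ref{t:large}, \ref{t:survival} and \ref{t:exchange}.

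Unless stated otherwise, constants may depend on $d,\alpha,N,\beta_1,\beta_2,\Lambda,T$, and on the parameters $a$ and $\lambda$ when these are present. For configurations we use the norm $|x|=\max_i|x_i|$, so that $|\delta(x)-\delta(x')|\le2|x-x'|$.

\section{Preliminaries}\label{s:2}

\subsection{The kernel and its rescaling}

For a Borel function $W\ge0$, put
\[
p^W(t,x,y):=Q(t,x,y)\,\E^t_{x,y}\Big[e^{-\int_0^tW(Y_s)ds}\Big],
\]
where $\E^t_{x,y}$ refers to the bridge of $Y$; see \cite{FPY}. This is a symmetric density of the Feynman-Kac semigroup $P^W_t$, and it satisfies the Chapman-Kolmogorov equation everywhere. We take $p=p^V$.

If $W$ is locally bounded on $\Omega$, then $p^W(t,x,\cdot)$ is continuous on $\Omega$. Indeed, it equals $P_s^W\phi_s$, where the functions $\phi_s=p^W(t-s,x,\cdot)$, $s\le t/2$, are uniformly bounded. Each $P^0_s\phi_s$ is continuous, and $P^W_s\phi_s-P^0_s\phi_s\to0$ locally uniformly on $\Omega$ as $s\to0$.

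Fix $t\in(0,T]$ and measure lengths in units of $t^{1/\alpha}$. By scaling,
\begin{equation}\label{e:scale}
p(t,t^{1/\alpha}x,t^{1/\alpha}y)=t^{-dN/\alpha}p^{V_t}(1,x,y),\qquad V_t(x):=tV(t^{1/\alpha}x).
\end{equation}
Define
\[
f(r):=1\wedge\frac{\psi(t^{1/\alpha}r)}t,\quad \eta:=f(1),\quad g(r):=\frac{f(r\wedge1)}\eta,\quad
h:=f(\delta),\quad \wh h_M:=f(M+\delta),
\]
with $f(\infty)=g(\infty)=1$. By \eqref{e:psi}, $\psi(t^{1/\alpha})/t$ is bounded on $(0,T]$ and tends to $0$ with $t$. The functions $f$ and $g$ are non-decreasing, and uniformly in $t$,
\begin{gather}
\gamma(R)\le\Lambda(R/r)^{\beta_2}\gamma(r)\quad\text{for }0<r\le R,\ \gamma\in\{f,g\},\label{e:doubling}\\
f(r)\le g(r)\le1\wedge Cr^{\beta_1},\qquad h\asymp \wh h_1\,g(\delta).\label{e:g}
\end{gather}
The definition of $\mathcal K^0$ gives
\begin{equation}\label{e:Vt}
(\Lambda h)^{-1}-T\le V_t\le N^2\Lambda T/h.
\end{equation}
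It therefore suffices to study the kernels $p_a:=p^{a/h}$, $a>0$, at time one.

The function \eqref{e:F} scales as in \eqref{e:scale}. We denote its rescaled version by $F_\lambda(x,y)$. It is given by \eqref{e:F} with $h$ in place of $h_t$ and
\[
J(\zeta):=(1\vee|\zeta|)^{-d-\alpha}
\]
in place of $\wt q(t,\zeta)$. The measure $\mu_w$ can also be parametrized by the jumps $\zeta_k$, with any one jump of each particle left out; the Jacobian is $1$. Since $J*J\le CJ$, its total mass is at most $CQ(1,x,y)$ when $w$ is short.

\subsection{Some properties of $Y$}

Let $c_{d,\alpha}|\zeta|^{-d-\alpha}$ be the L\'evy density of one particle. Removing $c_{d,\alpha}J(\zeta)$ from it for every particle, we write $Y-Y_0$ as the sum of a compound Poisson process and an independent symmetric L\'evy process $Z$ with jumps of size at most $1$. Let $\mathfrak a=Nc_{d,\alpha}\int J$. Conditioning on the compound Poisson process gives, for $W,\phi\ge0$,
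\begin{equation}\label{e:expansion}
P^W_\tau\phi(x)=e^{-\mathfrak a\tau}\sum_wc_{d,\alpha}^{\,n}\int\prod_{k=1}^nJ(\zeta_k)d\zeta_k
\int\E\Big[e^{-\int_0^\tau W(z(s)+Z_s)ds}\phi(z^n+Z_\tau)\Big]d\mathbf s.
\end{equation}
The sum is over all words, including the empty one; $n$ is the length of $w$, and $z^0=x$. The last integral is over holding times $s_0,\dots,s_n\ge0$ with sum $\tau$, and $d\mathbf s$ is Lebesgue measure in any $n$ of them. During the $k$-th holding time, $z(s)=z^k$.

\begin{lem}\label{l:Z}
(i) For $\tau\in[1/3,1]$ and $M\ge1$, the law of $Z_\tau$ restricted to the event $\{\sup_{s\le\tau}|Z_s|\ge M-1\}$ has a density bounded by $Ce^{-5M}$.

(ii) For every $\eps>0$, the following event has positive probability:
\[
\mathcal E_\eps:=\big\{|Z_s|\le\eps s^{1/\beta_1}\text{ and }|Z_1-Z_s|\le\eps(1-s)^{1/\beta_1}\text{ for all }s\in[0,1]\big\}.
\]

(iii) Almost surely, $|Y_s-Y_0|\le s^{1/\beta_1}$ for all sufficiently small $s$.
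\end{lem}
\begin{proof}
(i) The exponent of $Z$ differs from that of $Y$ by a bounded function, so $Z_{\tau/2}$ has a uniformly bounded density. As the jumps are bounded, $\sup_{s\le1}|Z_s|$ has all exponential moments \cite[Section 25]{Sato}. On the given event, the increment process over one of the two halves of $[0,\tau]$ has supremum at least $(M-1)/2$. This has probability at most $Ce^{-5M}$. The other half is independent and supplies the bounded density.

(ii) A symmetric pure jump L\'evy process $X$ with L\'evy measure $\Pi$ satisfies \cite{Pruitt}
\begin{equation}\label{e:Pruitt}
\P\Big(\sup_{s\le u}|X_s-X_0|>r\Big)\le Cu\int\big(1\wedge|\zeta|^2/r^2\big)\Pi(d\zeta).
\end{equation}
With positive probability, $Z$ has no jump larger than $\vartheta$ in $[0,1]$. Condition on this, and fix $q\in(\alpha,\beta_1\wedge2)$. The right side of \eqref{e:Pruitt} is then at most $Cur^{-q}\vartheta^{q-\alpha}$. Take $u=2^{-j}$ and $r=\eps(u/2)^{1/\beta_1}$, sum over $j\ge0$, and do the same for the time reversed process. The conditional probability that $\mathcal E_\eps$ fails is at most $C\eps^{-q}\vartheta^{q-\alpha}$, which is less than $1$ for small $\vartheta$.

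(iii) For $Y$, the right side of \eqref{e:Pruitt} is $Cur^{-\alpha}$. Apply the Borel-Cantelli lemma with $u=2^{-j}$ and $r=(u/2)^{1/\beta_1}$.
\end{proof}

\subsection{Products over minimal spanning trees}

We use two standard consequences of Kruskal's algorithm. First, the $j$-th shortest edge of a minimal spanning tree is no longer than the $j$-th shortest edge of any spanning tree. Second, an edge from a point to a nearest neighbour belongs to some minimal spanning tree.

For $\gamma\in\{f,g\}$, put
\[
\Phi_\gamma(x):=\prod_{e\in\T(x)}\gamma(|e|),\qquad \Theta:=\Phi_g.
\]
We use the same notation for subsets of a configuration, an empty product being $1$. By the first fact, $\Phi_\gamma$ is the minimum of the corresponding product over all spanning trees. Clearly $\gamma(\delta)^N\le\Phi_\gamma\le1$. For an itinerary $z$, we write $\delta_*=\max_k\delta(z^k)$.

\begin{lem}\label{l:tree}
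(i) Let $x^{(i)}$ be the configuration $x$ without particle $i$, and let $d_i$ be the distance from $x_i$ to the nearest other point. Then
\begin{equation}\label{e:remove}
c\,\gamma(d_i)\Phi_\gamma(x^{(i)})\le\Phi_\gamma(x)\le\gamma(d_i)\Phi_\gamma(x^{(i)}).
\end{equation}
(ii) For $x\in\Omega$ and $\zeta\in\R^d$,
\begin{equation}\label{e:move}
\Theta(x+\zeta e_i)\le C\Theta(x)\Big(1+\frac{g(|\zeta|)}{g(\delta(x))}\Big).
\end{equation}
(iii) Every short itinerary from $x\in\Omega$ to $y\in\Omega$ satisfies
\begin{equation}\label{e:prod}
\prod_k\gamma(\delta(z^k))\le C\gamma(\delta_*)^{-2N}\Phi_\gamma(x)\Phi_\gamma(y).
\end{equation}
\end{lem}
\begin{proof}
(i) Let $j$ be a nearest neighbour of $i$. Adding the edge $\{i,j\}$ to $\T(x^{(i)})$ proves the upper bound. For the lower bound, take a minimal spanning tree containing $\{i,j\}$. Delete this edge, and replace every other edge $\{i,l\}$ by $\{j,l\}$. This gives a spanning tree of $x^{(i)}$, and no length is more than doubled. Now use \eqref{e:doubling}.

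(ii) This follows from (i), because $g(d_i+|\zeta|)\le C(g(d_i)+g(|\zeta|))$ and $d_i\ge\delta(x)$.

(iii) By (i), $\gamma(\delta(v))\Phi_\gamma(v')\le C\Phi_\gamma(v)$ whenever $v$ and $v'$ differ in one particle. Choose $l$ with $\delta(z^l)=\delta_*$. Iteration gives
\[
\Phi_\gamma(z^l)\prod_{k<l}\gamma(\delta(z^k))\le C\Phi_\gamma(x),\qquad
\Phi_\gamma(z^l)\prod_{k>l}\gamma(\delta(z^k))\le C\Phi_\gamma(y).
\]
Multiply these and use $\Phi_\gamma(z^l)\ge\gamma(\delta_*)^N$.
\end{proof}

\section{Key proposition on itineraries}\label{s:3}

We work in the rescaled variables. For a complete word $w$ of length $n$, and for $\lambda>0$ and $A,M\ge1$, let
\begin{equation}\label{e:H}
H_w^{\lambda,A,M}(x,y):=\int\exp\Big(-\frac\lambda{f(M+\delta_*)}\Big)\prod_{k=0}^n\big(1\wedge A\wh h_M(z^k)\big)\,\mu_w(dz).
\end{equation}
At a given stage of an itinerary, a particle is \emph{waiting} if it has not yet jumped, and \emph{finished} if it has made its last jump. The fixed centre, if present, counts as both.

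A constant $c_*=c_*(d,N)\in(0,1)$ will be fixed in the next proof. A short itinerary is \emph{good} if $\delta_*\ge c_*$ and, at every stage, any two points at distance less than $c_*$ are both waiting or both finished. Let $F^\circ_\lambda\le F_\lambda$ be the contribution of the good itineraries to $F_\lambda$.

\begin{prop}\label{p:key}
There are $C_0=C_0(d,\alpha,N)\ge1$ and $c_0,C_1>0$, all independent of $\lambda$, with the following property. For each $\lambda>0$ there is $C$ such that
\[
\Theta(x)\Theta(y)H_w^{\lambda,A,M}(x,y)\le C\,C_0^n\,(AM)^{C_1}F^\circ_{c_0\lambda}(x,y)
\]
for all complete words $w$ of length $n$, all $A,M\ge1$ and all $x,y\in\Omega$.
\end{prop}
\begin{proof}
\emph{Step 1: classes of itineraries.} To an itinerary $z$ of type $w$ we attach the following data, breaking ties by taking the first index:
\begin{itemize}
\item an index $k_*$ with $\delta(z^{k_*})=\delta_*$;
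\item for each particle $i$, the index $b_i$ of its longest jump;
\item the smallest $\rho_i,\rho_i'\in\{M,2M,4M,\dots\}$ such that particle $i$ stays within $\rho_i$ of $x_i$ before that jump, and within $\rho_i'$ of $y_i$ after it.
\end{itemize}
Let $\mathcal C$ be a non-empty class of itineraries with given data. Put
\[
R_i:=|x_i-y_i|+\rho_i+\rho_i',\qquad \omega:=\prod_i(\rho_i\rho_i')^{-\alpha}R_i^{-d-\alpha}.
\]
Suppose that particle $i$ makes $m$ jumps, the longest of length $\ell$. Then $R_i\le5mM(1\vee\ell)$, so the factor $J$ of that jump is at most $(5mM/R_i)^{d+\alpha}$. Use the other jumps as integration variables. If $\rho_i>M$, one of the earlier jumps is longer than $\rho_i/(2m)$. Hence, in all cases, the integral over the earlier jumps is at most $C^m(M/\rho_i)^\alpha$. The later jumps are treated in the same way. Therefore
\begin{equation}\label{e:class}
\mu_w(\mathcal C)\le C(d,\alpha)^nM^{N(d+3\alpha)}\omega.
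\end{equation}

\emph{Step 2: marked jumps.} Fix $z\in\mathcal C$. At stage $k_*$, insert $2N$ jumps of length zero, made by the particles $1,\dots,N,1,\dots,N$ in this order. Call the stage between the two rounds \emph{central}. Every particle now jumps both before and after the central stage. We keep the notation $(z^k)$ for the extended sequence.

Mark the first jump, the jump $b_i$ and the last jump of each particle $i$. Two of these may coincide, but the first and the last do not. The $n'\le3N$ marked jumps divide the stages into consecutive blocks, numbered $0,\dots,n'$. Let $l_*$ be the block containing the central stage.

Choose a stage $k_l$ in each block $l$. The insertion has added $2N$ factors to the product in \eqref{e:H}, each at least $f(M+\delta_*)$. Half of the exponential compensates for them. All factors are at most $1$, so the integrand of \eqref{e:H} is at most
\begin{equation}\label{e:integrand}
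CA^{3N+1}\exp\Big(-\frac\lambda{2f(M+\delta_*)}\Big)\prod_{l=0}^{n'}\wh h_M(z^{k_l}).
\end{equation}

\emph{Step 3: new positions.} Let particle $i$ visit $x_i,u_i,u_i',y_i$, moving only at its marked jumps, where
\[
\rho_i<|u_i-x_i|\le2\rho_i,\qquad \rho'_i<|u'_i-y_i|\le2\rho'_i.
\]
If $b_i$ is its first jump, we omit $u_i$; in this case $\rho_i=M$. If $b_i$ is its last jump, we omit $u_i'$; then $\rho_i'=M$. Give $u_i$ the radius $\rho_i$ and $u_i'$ the radius $\rho_i'$. Give the endpoints and the fixed centre radius $0$.

Let $E$ be the set of choices for which each intermediate point, of radius $\rho$ say, is at distance at least $c_1\rho$ from all other intermediate points, from $0$, and from all $x_j$ and $y_j$. Each of these conditions excludes a fraction at most $Cc_1^d$ of the product of the annuli. So we can fix $c_1=c_1(d,N)\in(0,1)$ such that $E$ fills at least half of that product. The jumps of particle $i$ have lengths at most $2\rho_i$, $2R_i$ and $2\rho_i'$. Consequently
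\begin{equation}\label{e:E}
\mu_{w'}(E)\ge c\,\omega
\end{equation}
for the word $w'$ of marked jumps, and equally for any rearrangement of $w'$.

Fix a point of $E$, and let $(v^l)_{l=0}^{n'}$ be the resulting short itinerary. If $k$ lies in block $l$, then $|v_i^l-z_i^k|$ is at most three times the radius of $v^l_i$. Suppose that the larger of the radii of $v_i^l$ and $v_j^l$ is $\rho>0$. Then $\rho\ge M$ and $|v_i^l-v_j^l|\ge c_1\rho$, so that
\begin{equation}\label{e:generic}
M+|z_i^k-z_j^k|\le7\rho+|v_i^l-v_j^l|\le c_*^{-1}|v_i^l-v_j^l|,\qquad c_*:=\frac{c_1}{7+c_1}.
\end{equation}
In block $l_*$ all particles are at intermediate points. Hence
\begin{equation}\label{e:central}
\delta(v^{l_*})\ge c_*(M+\delta_*).
\end{equation}

No particle is finished when $l\le l_*$, and none is waiting when $l\ge l_*$. For $l\le l_*$, let $D_l$ be the smallest distance between two waiting points. For $l\ge l_*$, let it be the smallest distance between two finished points. Put $D_l=\infty$ if there is no such pair. The indices with $D_l\ge1$ form an interval $[l_0,l_1]$ containing $l_*$. Since $D_l\ge\delta(z^{k_l})$, \eqref{e:generic} and \eqref{e:doubling} give
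\begin{equation}\label{e:blocks}
\wh h_M(z^{k_l})\le CM^{\beta_2}\times
\begin{cases}h(v^l)&\text{if }l_0\le l\le l_1,\\ \eta&\text{otherwise.}\end{cases}
\end{equation}

\emph{Step 4: reordering the two ends.} Let $S$ be the set of particles that move during the first $l_0$ marked jumps. Since $D_{l_0}\ge1$, every pair of points of $x$ at distance less than $1$ has a member in $S$.

Reorder these $l_0$ jumps as follows. As long as two waiting points are at distance less than $1$, take a closest pair of waiting points, and let a member of the pair that belongs to $S$ make its first jump. Then perform the rest of the $l_0$ jumps in their original order. Each particle visits the same points as before, and $v^l$ is unchanged for $l\ge l_0$.

From now on, $v^l$ and $D_l$ refer to the new order. Apply \eqref{e:remove} repeatedly to the set of waiting points. At the end their mutual distances are at least $1$, and $g=1$ on $[1,\infty]$. We obtain
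\[
\prod_{l<l_0}g(D_l)\ge\Theta(x).
\]
For $l<l_0$, no particle is finished, so the definition of $E$ gives $\delta(v^l)\ge c_1\wedge D_l$. Thus $h(v^l)\ge c\eta g(D_l)$, and
\begin{equation}\label{e:start}
\prod_{l<l_0}h(v^l)\ge c\,\eta^{l_0}\Theta(x).
\end{equation}
Reorder the last $n'-l_1$ marked jumps in the same way, with time reversed. Then
\begin{equation}\label{e:end}
\prod_{l>l_1}h(v^l)\ge c\,\eta^{n'-l_1}\Theta(y).
\end{equation}
The itinerary $v$ is good. Indeed, \eqref{e:central} holds, a pair containing an intermediate point is at distance at least $c_1>c_*$, and waiting and finished particles never coexist. The type $w'$ of $v$ depends on $w,x,y,k_*$ and $(b_i)$, but not on the radii.

\emph{Step 5: summation.} By \eqref{e:integrand} and \eqref{e:central}--\eqref{e:end}, for every $z\in\mathcal C$ and every $v\in E$, the integrand of \eqref{e:H} multiplied by $\Theta(x)\Theta(y)$ is at most
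\[
C(AM^{\beta_2})^{3N+1}\exp\Big(-\frac{c_0\lambda}{\max_lh(v^l)}\Big)\prod_lh(v^l),\qquad c_0:=\frac{c_*^{\beta_2}}{2\Lambda}.
\]
Together with \eqref{e:class} and \eqref{e:E}, this bounds the contribution of $\mathcal C$ by $C\cdot C(d,\alpha)^n(AM)^{C_1}$ times the contribution of $E$ to $F^\circ_{c_0\lambda}$. For fixed $k_*$ and $(b_i)$, different radii give disjoint sets $E$. There are at most $(n+1)^{N+1}$ choices of $k_*$ and $(b_i)$. Summing over the classes proves the proposition.
\end{proof}

\begin{cor}\label{c:F}
Let $\lambda>0$ and $x,y\in\Omega$. Then
\begin{equation}\label{e:Fgood}
F_\lambda(x,y)\le CF^\circ_{c_0\lambda/2}(x,y)
\end{equation}
and
\begin{equation}\label{e:rough}
c\,\eta^{N+1}e^{-\lambda/(c_0\eta)}\le\frac{F_\lambda(x,y)}{\Phi_f(x)\Phi_f(y)Q(1,x,y)}\le C.
\end{equation}
\end{cor}
\begin{proof}
We have $f(\delta_*)^{-2N}e^{-\lambda/f(\delta_*)}\le Ce^{-\lambda/(2f(\delta_*))}$. So \eqref{e:prod} with $\gamma=f$ gives the upper bound in \eqref{e:rough}. Similarly, \eqref{e:g} and \eqref{e:prod} with $\gamma=g$ give
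\[
F_\lambda(x,y)\le C\Theta(x)\Theta(y)\sum_{w\text{ short}}H_w^{\lambda/2,1,1}(x,y),
\]
and \eqref{e:Fgood} follows from Proposition \ref{p:key}. For the lower bound in \eqref{e:rough}, apply the proposition with $w=(1,\dots,N)$, $A=M=1$ and $\lambda/c_0$ in place of $\lambda$. Then use $\wh h_1\ge\eta$ and $\Theta\ge\Phi_f$.
\end{proof}

\section{Small time estimates}\label{s:4}

\begin{thm}\label{t:small}
Suppose that all $\kappa_{ij}\in\mathcal K^0$, and let $T\ge1$. There are $C,\lambda_1,\lambda_2>0$ such that, for $0<t\le T$ and $x,y\in\Omega$,
\[
C^{-1}F_{\lambda_2}(t,x,y)\le p(t,x,y)\le CF_{\lambda_1}(t,x,y).
\]
For $1\le t\le T$, all three quantities are comparable to $\Phi(x)\Phi(y)Q(t,x,y)$.
\end{thm}

When $t$ is bounded away from $0$, so is $\eta$, and $\Phi_f(t^{-1/\alpha}x)\asymp\Phi(x)$. The last assertion therefore follows from the first and \eqref{e:rough}.

\subsection{Small time upper heat kernel estimates}

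Fix $a>0$, and put $\lambda:=a/12$ and $B:=2NC_0$. For a constant $A\ge1$ to be chosen below, let $m_M:=B^{-1}(1\wedge A\wh h_M)$, and define
\[
\G_M(x,y):=\sum_{w\text{ complete}}\int e^{-\lambda/f(M+\delta_*)}\prod_{k=0}^nm_M(z^k)\,\mu_w(dz),\qquad
\G:=\sum_{M=1}^\infty e^{-M}\G_M .
\]
There are $N^n$ words of length $n$. Hence Proposition \ref{p:key} yields
\begin{equation}\label{e:GF}
\Theta(x)\Theta(y)\G(x,y)\le C(A)F_{c_0\lambda}(x,y),\qquad x,y\in\Omega.
\end{equation}

\begin{lem}\label{l:G}
The kernel $\G$ is symmetric. With a constant $C$ independent of $A$,
\begin{gather}
\G(x',y)\le C\G(x,y)\quad\text{if }|x-x'|\le1,\label{e:slow}\\
\sum_i\int \G(x+\zeta e_i,y)J(\zeta)d\zeta\le B\Big(1+\frac1{A\wh h_1(x)}\Big)\G(x,y).\label{e:JG}
\end{gather}
\end{lem}
\begin{proof}
Symmetry follows by reversing itineraries. In an itinerary starting from $x'$, replace $x_i'$ by $x_i$ for as long as particle $i$ is waiting. Each $\delta(z^k)$ changes by at most $2$, and the first jump of each particle changes by at most $1$. Hence $\G_M(x',y)\le2^{N(d+\alpha)}\G_{M+2}(x,y)$, which gives \eqref{e:slow}.

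Putting an extra jump at the beginning of an itinerary does not decrease $\delta_*$. Therefore
\[
m_M(x)\sum_i\int\G_M(x+\zeta e_i,y)J(\zeta)d\zeta\le\G_M(x,y).
\]
Since $m_M\ge m_1$, we get \eqref{e:JG}.
\end{proof}

\begin{lem}\label{l:middle}
Let $A\ge4c_{d,\alpha}B/a$. Then $p_a(\tau,x,y)\le C\G(x,y)$ for all $\tau\in[1/3,1]$, all $x$ and a.e.\ $y$.
\end{lem}
\begin{proof}
In \eqref{e:expansion}, split the expectation according to the events $\{M-1\le\sup_{s\le\tau}|Z_s|<M\}$, $M\ge1$. On the $M$-th event, the potential during the $k$-th holding time is at least $U_k:=a/\wh h_{2M}(z^k)$. By Lemma \ref{l:Z}(i), for a.e.\ $y$,
\begin{equation}\label{e:mid}
p_a(\tau,x,y)\le C\sum_Me^{-5M}\sum_w\int_{|y-z^n|\le M}\Big[c_{d,\alpha}^{\,n}\int e^{-\sum_ks_kU_k}d\mathbf s\Big]\prod_kJ(\zeta_k)d\zeta_k .
\end{equation}
Let $l$ be the first index minimizing $U_k$, and put $B':=2c_{d,\alpha}B$. Then
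\[
\sum_ks_kU_k\ge\frac{U_l}6-B'+\sum_{k\ne l}s_k\Big(B'+\frac{U_k}2\Big),\qquad
\frac{c_{d,\alpha}}{B'+U_k/2}\le\frac{m_{2M}(z^k)}2.
\]
Integrate each $s_k$, $k\ne l$, over $(0,\infty)$. Since $m_{2M}(z^l)\ge a/(BU_l)$, the bracket in \eqref{e:mid} is at most
\[
C2^{-n}e^{-U_l/12}\,m_{2M}(z^l)^{N+1}\prod_{k\ne l}m_{2M}(z^k).
\]

At stage $l$, insert $N$ jumps, with particle $i$ moving by $y_i-z^n_i$, and keep all the other jumps. This gives an itinerary from $x$ to $y$ of a complete type $w'$. Each of its configurations is within $M$ of the corresponding old one, with $N+1$ of them corresponding to $z^l$. So $\wh h_{2M}$ at an old configuration is at most $\wh h_{4M}$ at the corresponding new one.

In the variables $\zeta_1,\dots,\zeta_n$, the density of $\mu_{w'}$ is at least $M^{-N(d+\alpha)}\prod_kJ(\zeta_k)$ on the domain of integration. Each $w'$ arises from at most $n+1\le2^n$ pairs $(w,l)$. Thus the right side of \eqref{e:mid} is at most
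\[
C\sum_Me^{-5M}M^{N(d+\alpha)}\G_{4M}(x,y)\le C\G(x,y).\qedhere
\]
\end{proof}

The next lemma provides the barrier function.

\begin{lem}\label{l:barrier}
There are $A_0\ge1$ and $\eta_0>0$ such that, if $A\ge A_0$ and $\eta\le\eta_0$, then
\[
\int p_a(s,x,v)\Theta(v)\G(v,y)dv\le C\Theta(x)\G(x,y),\qquad 0<s\le1,\quad x,y\in\Omega.
\]
\end{lem}
\begin{proof}
The constants $C$ and $C_2$ in this proof do not depend on $A$ or $y$. Put $u:=\Theta\,\G(\cdot,y)$ and $\varrho:=(\delta\wedge1)/4$. The function $u$ is bounded by \eqref{e:GF} and \eqref{e:rough}. By \eqref{e:doubling} and \eqref{e:slow}, we have $u(x')\asymp u(x)$ when $x\in\Omega$ and $|x-x'|\le\varrho(x)$. A Whitney partition of unity at scale $\varrho$ therefore gives $\wt u\in C^2(\Omega)$ with
\[
\wt u\asymp u,\qquad |\nabla^2\wt u|\le C\varrho^{-2}u.
\]
Set $\wt u=0$ outside $\Omega$. By Taylor's formula and symmetry, for $x\in\Omega$,
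\[
L\wt u(x)\le C\varrho^{-\alpha}u(x)+C\sum_i\int_{|\zeta|>\varrho}\frac{u(x+\zeta e_i)}{|\zeta|^{d+\alpha}}d\zeta .
\]
Since $\beta_1>\alpha$, \eqref{e:g} gives
\[
\varrho^{-\alpha}\le C/g(\delta),\qquad \int_{|\zeta|\le1}g(|\zeta|)|\zeta|^{-d-\alpha}d\zeta\le C.
\]
By \eqref{e:move} and \eqref{e:slow}, the first term and the integrals over $\varrho<|\zeta|\le1$ are thus at most $Cu/g(\delta)$. By \eqref{e:move} and \eqref{e:JG}, the integrals over $|\zeta|>1$ are at most $C(1+1/(A\wh h_1))u/g(\delta)$. Now $1/g(\delta)\le1+\eta/h$ and $\wh h_1g(\delta)\asymp h$. It follows that
\[
L\wt u\le C_2\Big(1+\frac{\eta+A^{-1}}h\Big)\wt u\le\Big(C_2+\frac ah\Big)\wt u\quad\text{in }\Omega,
\]
provided that $\eta$ and $A^{-1}$ are at most $a/(2C_2)$.

Let $\tau_j$ be the exit time from $\{\delta>1/j,\ |x|<j\}$. Dynkin's formula gives
\[
\E_x\Big[e^{-\int_0^sa/h(Y_r)dr}\,\wt u(Y_s);\ s<\tau_j\Big]\le e^{C_2}\wt u(x).
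\]
It remains to check that paths with $\tau:=\lim_j\tau_j\le s$ contribute nothing. By quasi-left continuity, $\delta(Y_\tau)=0$ on this event. If $\tau=s$, then $\wt u(Y_s)=0$. If $\tau<s$, the strong Markov property, Lemma \ref{l:Z}(iii) and \eqref{e:g} give $h(Y_{\tau+r})\le Cr$ for small $r$. The integral in the exponent is then infinite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:small} (Upper estimates)]
Take $a=1/(2\Lambda)$, and fix $A$ as required by the last two lemmas. Choose $t_0\in(0,1]$ such that $\eta\le\eta_0$ for $t\le t_0$.

First let $t\le t_0$. By Jensen's inequality and $h^N\le\Theta$,
\[
\exp\Big(-\int_0^{1/3}\frac{a\,ds}{h(Y_s)}\Big)\le3\int_0^{1/3}e^{-a/(3h(Y_s))}ds\le C\int_0^{1/3}\Theta(Y_s)ds.
\]
The same holds on $[2/3,1]$. Apply these two bounds to one half of the potential $2a/h$. By the Markov property of the bridge,
\[
p_{2a}(1,x,y)\le C\int_0^{1/3}\!\!\int_0^{1/3}\!\!\iint p_a(s,x,v)\Theta(v)\,p_a(1-s-s',v,v')\,\Theta(v')p_a(s',v',y)\,dv\,dv'\,ds\,ds'.
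\]
Bound the middle kernel by Lemma \ref{l:middle}, and then use Lemma \ref{l:barrier} in each variable. With \eqref{e:GF}, we get
\[
p_{2a}(1,x,y)\le C\Theta(x)\Theta(y)\G(x,y)\le CF_{c_0\lambda}(x,y).
\]
By \eqref{e:scale} and \eqref{e:Vt}, this is the upper bound for $t\le t_0$, with $\lambda_1=c_0\lambda$.

In the original variables, \eqref{e:rough} now gives $p(t_0/3,x,v)\le C\Phi(x)Q(t_0/3,x,v)$. Use this at both ends of the time interval, and $p\le Q$ in between. We obtain
\begin{equation}\label{e:allupper}
p(t,x,y)\le C\Phi(x)\Phi(y)Q(t,x,y)\qquad\text{for all }t\ge t_0.
\end{equation}
For $t_0\le t\le T$, the right side is at most $CF_{\lambda_1}(t,x,y)$ by \eqref{e:rough}.
\end{proof}

\subsection{Small time lower heat kernel estimates}

\begin{prop}\label{p:lower}
For every $a>0$ there are $c,\lambda_2>0$ such that $p_a(1,x,y)\ge cF_{\lambda_2}(x,y)$ for all $x,y\in\Omega$.
\end{prop}
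\begin{proof}
In \eqref{e:expansion} with $\tau=1$, keep only the short words and the event $\mathcal E_\eps$. The constant $\eps\le c_*/4$ is chosen below. Given $Z$, change variables by writing the last jump of each particle $i$ as $\zeta-Z^i_1$. On $\mathcal E_\eps$, this changes the factors $J$ by bounded ratios. So, for a.e.\ $y$,
\begin{equation}\label{e:low}
p_a(1,x,y)\ge c\sum_{w\text{ short}}\int\mu_w(dz)\int\E\Big[e^{-\int_0^1a/h(X_s)ds};\mathcal E_\eps\Big]d\mathbf s.
\end{equation}
Here, during the $k$-th holding time, $X^i_s=z^k_i+Z_s^i$ if particle $i$ is not finished, and $X^i_s=y_i+Z_s^i-Z_1^i$ if it is.

Let $z$ be good, with all $h(z^k)>0$, and choose $l$ with $\delta(z^l)=\delta_*$. Restrict the holding times to
\[
s_k\le h(z^k)/(3N),\qquad k\ne l.
\]
This set has measure at least $c\prod_kh(z^k)$. We claim that $\delta(X_s)\ge\delta(z^k)/2$ during the $k$-th holding time.

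Consider two points of $z^k$ at distance $r$. Each is displaced by at most $\eps$ in $X_s$, which is enough if $r\ge c_*$. If $r<c_*$, they are both waiting or both finished. In the first case, $\delta(z^j)\le r<\delta_*$ for all $j\le k$. Hence $k<l$, and
\[
s\le s_0+\dots+s_k\le f(r)\le Cr^{\beta_1}.
\]
Thus $|Z_s|\le C\eps r\le r/4$, if $\eps$ is small enough. In the second case, the same argument gives $1-s\le Cr^{\beta_1}$ and $|Z_1-Z_s|\le r/4$. This proves the claim.

It follows that
\[
\int_0^1\frac{a\,ds}{h(X_s)}\le C\sum_k\frac{s_k}{h(z^k)}\le\frac{\lambda_0}{h(z^l)}
\]
for some constant $\lambda_0$. By \eqref{e:low}, Lemma \ref{l:Z}(ii) and \eqref{e:Fgood}, for a.e.\ $y$,
\[
p_a(1,x,y)\ge cF^\circ_{\lambda_0}(x,y)\ge c'F_{2\lambda_0/c_0}(x,y).
\]
The left side is continuous in $y\in\Omega$, and the right side is lower semicontinuous by Fatou's lemma. So the inequality between them holds for every $y\in\Omega$.
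\end{proof}

\begin{proof}[Proof of Theorem \ref{t:small} (Lower estimates)]
Apply Proposition \ref{p:lower} with $a=N^2\Lambda T$, and use \eqref{e:scale} and \eqref{e:Vt}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:eigen}]
Since $U$ is bounded, the kernel of the perturbed semigroup at time one is comparable to $p(1,x,y)$, and hence to $\Phi(x)\Phi(y)Q(1,x,y)$. The eigenvalue equation gives
\[
|u(x)|\le C\Phi(x)\int Q(1,x,y)\Phi(y)|u(y)|dy,
\]
and also the reverse inequality, with another constant, if $u\ge0$. The integral is a bounded, continuous and strictly positive function of $x$.
\end{proof}

\section{Large time estimates}\label{s:5}

In this section we use the original variables.

\begin{thm}\label{t:large}
Suppose that $d>\alpha$ and that all $\kappa_{ij}\in\mathcal K$. Then
\[
p(t,x,y)\asymp\Phi(x)\Phi(y)Q(t,x,y),\qquad t\ge1,\quad x,y\in\Omega.
\]
\end{thm}

\begin{lem}\label{l:separate}
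Under these assumptions, there is $K\ge1$ such that the sets
\[
D_t(x):=\{v:|v-x|\le Kt^{1/\alpha},\ \delta(v)\ge t^{1/\alpha}/K\}
\]
satisfy $\int_{D_t(x)}p(t,x,v)dv\ge c\Phi(x)$ for all $t\ge2$ and $x\in\Omega$.
\end{lem}
\begin{proof}
Put $Y^0=0$. Each difference $Y^i-Y^j$ is a transient isotropic stable process. If it starts at $\xi$ with $|\xi|\ge2$, it hits the closed unit ball with probability at most $C|\xi|^{\alpha-d}$. Fix $\beta'\in(\alpha,\beta_1\wedge d)$. The expected integral of $\kappa_{ij}$ over the time spent outside that ball is at most
\[
C\int|\xi-\zeta|^{\alpha-d}|\zeta|^{-\beta'}d\zeta=C'|\xi|^{\alpha-\beta'}.
\]
Hence there is $R\ge2$ such that $\E_v\exp(-\int_0^\infty V(Y_s)ds)\ge3/4$ whenever $\delta(v)\ge R$.

Choose $R'$ so that $\{v:|v-x|\le R',\ \delta(v)\ge R\}$ has volume at least $1$ for every $x$. By Theorem \ref{t:small}, the integral of $p(1,x,\cdot)$ over this set is at least $c\Phi(x)$. For $v$ in this set, \eqref{e:free} shows that $\P_v(Y_{t-1}\notin D_t(x))\le1/4$ if $K$ is large, uniformly in $t\ge2$. The Markov property at time $1$ finishes the proof.
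\end{proof}

\begin{proof}[Proof of Theorem \ref{t:large}]
The upper bound is \eqref{e:allupper}. Times in $[1,6]$ are covered by Theorem \ref{t:small}. Now let $t\ge2$. By \eqref{e:psi} and the definition of $\mathcal K$,
\[
V_t\le\frac{N^2\Lambda t}{\psi(t^{1/\alpha}\delta)}\le\frac{N^2\Lambda^2}{1\wedge\psi(\delta)}.
\]
Apply Proposition \ref{p:lower} and \eqref{e:rough} with $f=1\wedge\psi$ and $a=N^2\Lambda^2$. Since \eqref{e:scale} holds for all $t>0$, we get
\[
p(t,v,v')\ge c\,\Phi(t^{-1/\alpha}v)\Phi(t^{-1/\alpha}v')Q(t,v,v').
\]
For $v\in D_t(x)$ and $v'\in D_t(y)$, the right side is at least $cQ(3t,x,y)$. The Chapman-Kolmogorov equation, symmetry and Lemma \ref{l:separate} now give $p(3t,x,y)\ge c\Phi(x)\Phi(y)Q(3t,x,y)$.
\end{proof}

\section{Survival probability and exchange estimates}\label{s:6}

For $0<t\le T$, put
\[
r:=\frac{\psi^{-1}(t)}{t^{1/\alpha}},\qquad \theta_t:=r^{-\alpha}=\frac t{\psi^{-1}(t)^\alpha}.
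\]
For the power potentials of Theorem \ref{t:main}, $\theta_t=t^{1-\alpha/\beta}$. The proofs below are written in the rescaled variables. By \eqref{e:psi},
\begin{equation}\label{e:r}
r\ge c,\qquad f=1\text{ on }[r,\infty],\qquad f(\rho)\le\Lambda(\rho/r)^{\beta_1}\text{ for }\rho\le r.
\end{equation}

\begin{thm}\label{t:survival}
Suppose that all $\kappa_{ij}\in\mathcal K^0$, and set
\[
S_\lambda(t,x):=\prod_{e\in\T(x)}\Big(1\wedge\frac{\psi(|e|)}t\Big)\Big(\theta_t+e^{-\lambda t/\psi(|e|)}\Big).
\]
There are $C,\lambda_3,\lambda_4>0$ such that, for $0<t\le T$ and $x\in\Omega$,
\[
C^{-1}S_{\lambda_4}(t,x)\le P_t1(x)\le CS_{\lambda_3}(t,x).
\]
\end{thm}
\begin{proof}
After rescaling, $S_\lambda$ is comparable to $\Phi_f(x)\prod_e(\theta_t+e^{-\lambda/f(|e|)})$. By Theorem \ref{t:small}, we have to estimate $\int F_{\lambda}(x,y)dy$ for $\lambda=\lambda_1,\lambda_2$. In this integral all jumps are free variables.

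\emph{Upper bound.} By \eqref{e:prod}, the integrand of $F_{\lambda_1}$ is at most $C\Phi_f(x)e^{-\lambda_1/(2f(\delta_*))}$. For $\rho=2^{-j}r$, $j\ge0$, consider the itineraries with $\rho\le\delta_*\wedge r<2\rho$.

Let $n_\rho$ be the number of edges of $\T(x)$ shorter than $\rho/(2N)$. These edges form a forest whose components have diameter less than $\rho/2$. At a stage with $\delta\ge\rho$, all but at most one of the points of each component have moved by at least $\rho/4$. So at least $n_\rho$ particles make a jump of length at least $\rho/12$. By \eqref{e:r}, such itineraries have measure at most
\[
C\rho^{-\alpha n_\rho}\le C\theta_t^{n_\rho}f(\rho)^{-N}.
\]
Hence
\[
\int F_{\lambda_1}(x,y)dy\le C\Phi_f(x)\sum_\rho\theta_t^{n_\rho}f(\rho)^{-N}e^{-2c_2/f(\rho)}
\]
for some $c_2>0$. Every other edge $e$ of $\T(x)$ has $f(|e|)\ge cf(\rho)$. For small $\lambda_3$, it follows that
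\[
\theta_t^{n_\rho}e^{-c_2/f(\rho)}\le\prod_e\big(\theta_t+e^{-\lambda_3/f(|e|)}\big).
\]
Finally, $\sum_\rho f(\rho)^{-N}e^{-c_2/f(\rho)}\le C\sum_\rho f(\rho)\le C$ by \eqref{e:r}.

\emph{Lower bound.} Let $\nu=|I|-1$, and let $\ell_0\le\dots\le\ell_{\nu-1}$ be the edge lengths of $\T(x)$. Remove particles one at a time, always from a closest remaining pair, until one point is left. Let $D_0\le\dots\le D_{\nu-1}$ be the distances of these pairs, and put $D_\nu=\ell_\nu=\infty$. The pairs form a spanning tree, so $D_j\ge\ell_j$.

Fix $0\le m\le\nu$. Let the first $m$ removed particles jump in that order, by at most $C(r\vee1)$, to places at distance at least $r\vee1$ from each other and from all points of $x$. For large $C$, these jumps have measure at least $c\theta_t^m$. Then let each remaining particle make one jump of length at most $(D_m\wedge1)/4$. By \eqref{e:g}, these jumps have measure at least $cf(D_m)^{dN/\beta_1}$.

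Along such an itinerary, $h(z^j)\ge f(D_j)$ for $j<m$, and $h(z^j)\ge cf(D_m)$ for $j\ge m$. Absorbing powers of $f(D_m)$ into the exponential, we find $\lambda_4$ such that
\[
\int F_{\lambda_2}(x,y)dy\ge c\,\theta_t^me^{-\lambda_4/f(D_m)}\prod_{j<m}f(D_j)\ge c\,\Phi_f(x)\,\theta_t^me^{-\lambda_4/f(\ell_m)}.
\]
Choose $m$ to be the number of $j<\nu$ with $e^{-\lambda_4/f(\ell_j)}<\theta_t$. Then
\[
\prod_{j<\nu}\big(\theta_t+e^{-\lambda_4/f(\ell_j)}\big)\le C\theta_t^me^{-\lambda_4/f(\ell_m)},
\]
and the lower bound follows.
\end{proof}

\begin{thm}\label{t:exchange}
Suppose that all $\kappa_{ij}\in\mathcal K^0$. For every permutation $\sigma$, every $x\in\Omega$ and $0<t\le T\wedge\psi(\delta(x))$,
\[
p(t,x,x_\sigma)\asymp\theta_t^{\,c(\sigma)}Q(t,x,x_\sigma).
\]
\end{thm}
\begin{proof}
After rescaling, $\delta(x)\ge r$. Put $y=x_\sigma$. By Theorem \ref{t:small}, it suffices to estimate $F_\lambda(x,y)$.

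\emph{Upper bound.} Split the short itineraries according to the index of the longest jump of each particle. Call these jumps major and the others minor. The major jumps together contribute a factor at most $CQ(1,x,y)$ to the density of $\mu_w$. We use the minor jumps as integration variables.

In a cycle of length at least two, let $i$ be the particle whose major jump comes first. Just after that jump, $i$ is separated from $y_i=x_{\sigma(i)}$ only by its minor jumps. At the same stage, particle $\sigma(i)$ has moved away from $x_{\sigma(i)}$ only by minor jumps. So at this stage
\[
h\le C\sum f(|\zeta|),
\]
where the sum is over the minor jumps of the particles in the cycle. Different cycles give different stages and involve disjoint sets of variables. By \eqref{e:r} and $\beta_1>\alpha$, we have $\int f(|\zeta|)J(\zeta)d\zeta\le C\theta_t$. Bounding all other factors of the integrand by $1$ gives the upper bound.

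\emph{Lower bound.} Treat the cycles one after another. In each cycle of length at least two, let one particle $i$ first make a jump $\zeta$ with $r/4<|\zeta|<r/2$. The other particles of the cycle then jump directly to their destinations, each into the place just vacated. Finally $i$ jumps to $y_i$. Each fixed point of $\sigma$ makes one jump of length zero.

All configurations along the way have $\delta\ge r/4$, so the integrand of $F_\lambda$ is bounded below. Also $J(y_i-x_i-\zeta)\asymp J(y_i-x_i)$, since $|y_i-x_i|\ge r$. Each cycle therefore contributes the additional factor
\[
\int_{r/4<|\zeta|<r/2}J(\zeta)d\zeta\ge c\,\theta_t,
\]
which proves the lower bound.
\end{proof}

\end{document}
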